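\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}

\title{COMPUTING THE MINIMUM NUMBER OF\\ FIXED POINTS OF A SURFACE MAP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Nielsen number of a self-map of a surface can be smaller than the minimum number of fixed points in its homotopy class. We prove that the minimum number itself can be computed, by an algorithm, for every $\pi_1$-injective self-map of every compact surface with boundary and negative Euler characteristic, orientable or not. It is enough that the induced endomorphism be injective or trivial on its own image, so all maps are covered when the Euler characteristic is $-1$. For these maps it is therefore decidable whether the fixed points can be removed and whether the Nielsen number is attained. We show that a minimal map is described by a bounded number of flat trapezoids labeled by words, and that sufficiently long labels can be shortened without creating fixed points. The theorem also holds for the lift-factors of an $n$-valued map, where it gives a computable lower bound for the number of fixed points that is at least the Nielsen number.
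\end{abstract}

\noindent{\bf Keywords and Phrases:} minimum number of fixed points, Nielsen number, surface, Wecken property, coincidence, lift-factor, $n$-valued map, picture, word equation, algorithm

\vspace{3mm}

\noindent{\bf Subject Classification:} 55M20, 57K20, 20F10, 68R15

\section{Introduction}

In this paper $X$ is a compact connected surface with nonempty boundary and negative Euler characteristic, and $\pi$ is its fundamental group. For a map $f\colon X\to X$, the \emph{minimum number} $MF(f)$ is the least number of fixed points of a map homotopic to $f$.

Nielsen theory approaches this number by sorting the liftings of $f$ into classes and counting the classes of nonzero index. The resulting Nielsen number $N(f)$ equals the minimum number on manifolds of dimension at least three, by a theorem of Wecken that Schirmer \cite{s} extended to $n$-valued maps. Brown, Deconinck, Dekimpe and Staecker \cite{bdds} developed the lifting classes needed to calculate it in that generality.

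On $X$ the Nielsen number of a single-valued map is computable, by the formula of Fadell and Husseini \cite{fh} and the solution of the twisted conjugacy problem for endomorphisms of free groups (see \cite{logan}). However, Jiang \cite{j1,j2} discovered that $MF(f)$ can exceed $N(f)$, and the difference can be arbitrarily large \cite{k1}. The two numbers agree for homeomorphisms \cite{jg} and for certain other classes of maps \cite{wagner,bgms}. Kelly determined $MF(f)$ for the maps of the disc with two holes \cite{k1}, and gave an algorithm for a restricted class of maps of other surfaces \cite{k2}. To our knowledge no algorithm has been available for all $\pi_1$-injective maps, or for all homotopy equivalences, even to decide whether $MF(f)=0$.

We will give such an algorithm. We prove that \emph{$MF(f)$ is computable whenever the induced endomorphism $\phi$ of $\pi$ is injective or trivial on $\phi(\pi)$}. This includes all $\pi_1$-injective maps, all maps for which $\phi(\pi)$ is cyclic, and all maps of the surfaces with boundary of Euler characteristic $-1$.

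We work in the setting suggested by \cite{bdds}. There a lift-factor of an $n$-valued map determines a subgroup $S$ of finite index in $\pi$ and a homomorphism $\phi\colon S\to\pi$. Equivalently, it determines a finite covering $p\colon Y\to X$ and a map $h_0\colon Y\to X$. We compute the least number $MC(p,h_0)$ of coincidences of $p$ with a map homotopic to $h_0$, under the hypothesis
\begin{equation}\label{star}
\text{$\phi$ is injective or trivial on $S\cap\gamma\phi(S)\gamma^{-1}$, for each $\gamma\in\pi$.}\tag{$*$}
\end{equation}
When $p$ is the identity, $MC(p,h_0)=MF(h_0)$.

In Section \ref{pictures} we express $MC(p,h_0)$ as a minimum over certain graphs drawn on $Y$, called pictures. This is a variant of Kelly's method \cite{k1} of comparing a system of arcs with its preimage. There are infinitely many pictures, and the difficulty is to know when the search can stop.

Section \ref{minimal} shows that an optimal picture of least area is dual to a nonpositively curved complex, which can be cut into a bounded number of flat trapezoids. The edges of the trapezoids carry words that satisfy equations involving $\phi$. This does not yet give an algorithm. Indeed, Carvalho \cite{car} has proved that for a general $\phi\colon S\to\pi$ it is undecidable whether $\phi(w)=w$ has a nontrivial solution.

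Our words, however, are built from simple arcs on a surface. In Section \ref{tame} we show that such words can be written, at every scale, with a bounded supply of phrases. In Section \ref{shortening} we find two scales at which the phrases behave alike, and shorten the words by substituting the phrases of one scale for those of the other. Related ideas occur in the description of sequences of linear complexity by substitutions \cite{fer} and in Plandowski's treatment of word equations \cite{plan}.

Section \ref{lines} proves that shortening creates no new fixed points, and the main theorem follows in Section \ref{algorithm}. The last section applies it to $n$-valued maps.

Three problems are not settled here: maps that fail \eqref{star}, maps of closed surfaces that are not $\pi_1$-injective, and the exact minimum number for $n$-valued maps with $n>1$. We also make no claim that the algorithm is efficient.

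\section{Pictures}\label{pictures}

Choose a wedge of circles $\Gamma$ in the interior of $X$, with vertex $v$, such that $X$ is the mapping cylinder of a map $\partial X\to\Gamma$. Let $r\colon X\to\Gamma$ be the projection. We take $r$ to have the value $v$ on some arc of each boundary circle.

Let $p\colon Y\to X$ be a connected finite covering, let $\Gamma_Y=p^{-1}(\Gamma)$, and let $r_Y\colon Y\to\Gamma_Y$ cover $r$. Any map $h_0\colon Y\to X$ is homotopic to $\phi r_Y$ for a map $\phi\colon\Gamma_Y\to\Gamma$ that takes vertices to $v$ and edges to edge paths. We also write $\phi$ for the induced maps on reduced paths and on $S=\pi_1(\Gamma_Y)$. These finite data are the input of the algorithm. A quantity is called \emph{bounded} if it has an upper bound that can be computed from the input.

Let $Q=\Gamma\times\Gamma$, with horizontal coordinate $x$ and vertical coordinate $y$. Subdivide $Q$ along its diagonal $\Delta$. Then $Q$ has one vertex, its edges are horizontal, vertical or diagonal, and its $2$-cells are unit squares and half squares. An edge path in $Q$ has an \emph{$x$-word} and a \emph{$y$-word} in $\pi$.

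We prescribe a map $\partial Y\to Q$. On a boundary circle that $r_Y$ maps to the closed path $w$, start at a base point, let $x$ run through $p(w)$ with $y=v$, and then let $y$ run through $\phi(w)$ with $x=v$. By the choice of $r$, the first coordinate can be taken to be $rp$. A map $u=(pg,h)\colon Y\to Q$ is \emph{admissible} if it has these boundary values, $g\colon Y\to\Gamma_Y$ equals $r_Y$ on $\partial Y$, and $h$ is homotopic to $\phi g$ relative to the base points.

Attach an outer collar to $Y$ to obtain $Y^+$. Extend $g$ along the lines of the mapping cylinder, so that it takes $Y^+-Y$ homeomorphically onto $Y-\Gamma_Y$, and extend $h$ to be constant on these lines. This adds no coincidences of $pg$ and $h$.

\begin{lemma}\label{homeo}
If $u$ is admissible, then $g\colon Y^+\to Y$ is homotopic to a homeomorphism relative to the boundary.
\end{lemma}

\begin{proof}
The map has degree one mod $2$, so it is surjective on fundamental groups. Free groups of finite rank are Hopfian, so it is a homotopy equivalence. A homotopy equivalence of compact surfaces that is a homeomorphism on the boundary is homotopic to a homeomorphism relative to the boundary \cite[Theorem 13.1]{hempel}.
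\end{proof}

In particular $(pg)^*TX$ and $TY$ have isomorphic orientation bundles. After fixing an isomorphism, every isolated set of coincidences of $pg$ and $h$ has an integer \emph{index}, which is additive and homotopy invariant in the usual sense.

Join the center of each $2$-cell of $Q$ to the midpoints of its sides. The complement of the resulting graph is a contractible neighborhood of the vertex. If an admissible map $u$ is transverse to this graph, the preimage is the \emph{picture} of $u$; see \cite{fenn}. Its vertices are labeled by $2$-cells, and its \emph{area} is the sum of their areas. Its edges, and its circles without vertices, are transversely oriented and labeled by edges of $Q$. We say that they have \emph{type} $x$, $y$ or $d$ according as the label is horizontal, vertical or diagonal. The components of the complement of the picture are its \emph{regions}.

Let $W\subset Q-\Delta$ be the union of those joining segments that do not end on $\Delta$. A \emph{cluster} is a component of $Y-u^{-1}(W)$. Thus a cluster consists of regions joined across edges and circles of type $d$. It is \emph{essential} if the coincidences in it have nonzero index.

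Without changing the picture or these indices, we can deform $u$ to a \emph{cellular} map. Such a map takes a disc around each vertex onto a $2$-cell, collapses a band along each edge or circle onto an edge of $Q$, and takes everything else to the vertex. Each cluster then contains exactly one component of $u^{-1}(\Delta)$.

\begin{proposition}\label{count}
The number $MC(p,h_0)$ is the least number of essential clusters in a picture.
\end{proposition}

\begin{proof}
Suppose that $h\simeq h_0$ has $k$ coincidences with $p$. Enlarge $X$ and $Y$ by collars, and extend $h$ over the collar of $Y$ by a homotopy with values in the old copy of $X$. This creates no coincidences. In this way we may assume that $h$ maps into the interior and that $(rp,rh)$ is admissible. Let $u$ be a small transverse perturbation of $(rp,rh)$. On $u^{-1}(W)$ we have $rp\ne rh$, so the deformation of $(p,h)$ to $u$ along the lines of the mapping cylinder has no coincidences there. Hence every essential cluster contains one of the $k$ original coincidences.

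Conversely, let $u=(pg,h)$ be cellular with $k$ essential clusters. On a small regular neighborhood in $Y^+$ of a component of $u^{-1}(\Delta)$, the map $h$ is given by a section of $(pg)^*TX$ that does not vanish on the boundary. The neighborhood is a connected surface. So the section can be changed in its interior to have one zero, or none if the index is zero. Now $pg$ and $h$ have $k$ coincidences.

By Lemma \ref{homeo}, deform $g$ to a homeomorphism $\theta$, by a homotopy that is stationary near the boundary and keeps interior points in the interior. Over the interior of $X$, the square of the interior and its diagonal form a locally trivial bundle pair. As in Brooks \cite{brooks}, we can therefore deform $h$ at the same time, without changing the coincidence set, to a map $h'$. Then $h'\theta^{-1}\simeq h_0$ has $k$ coincidences with $p$.
\end{proof}

\section{Minimal Pictures}\label{minimal}

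A picture is \emph{minimal} if it has $MC(p,h_0)$ essential clusters, has least area among such pictures and, subject to that, has fewest circles. A \emph{dipole} is an edge whose two ends correspond to the same side of the same $2$-cell. The edges and circles of types $x$ and $d$ form a $1$-manifold $A$, and the $x$-word of a path is read from its crossings with $A$.

\begin{lemma}\label{reduced}
A minimal picture has no dipole of type $x$ or $y$, and its regions are discs. The manifold $A$ consists of arcs that cut $Y$ into discs, with dual graph $\Gamma_Y$.
\end{lemma}

\begin{proof}
A dipole can be canceled by deleting it together with its two vertices and joining the loose ends in pairs. If it has type $x$ or $y$, this is done by a homotopy that is supported near the dipole and avoids $\Delta$. Clusters can merge but do not split, and the area decreases. So there is no such dipole.

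A circle without vertices that bounds a disc can be erased together with everything inside it. Since $Q$ is aspherical this is a homotopy, and it merges the clusters inside with the adjacent one. So there is no such circle.

A closed component of $A$ has trivial $x$-word, so it bounds a disc by Lemma \ref{homeo}. Take an innermost one. An edge inside it would have type $y$ and would meet $A$ at both ends with the same label and from the same side, so it would be a dipole. Hence every vertex on the component is trivalent, with its edge of type $y$ outside. Then every edge of type $x$ on the component is a dipole. So the component has no vertices, which we have excluded.

The boundary values now show that $A$ has one arc for each edge of $\Gamma_Y$. Its dual graph maps to $\Gamma_Y$ bijectively on edges and surjectively on $\pi_1$, hence isomorphically. The Euler characteristic shows that the complementary pieces are discs. Every vertex of the picture lies on $A$ and there are no circles in these discs, so the regions are discs.
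\end{proof}

Consider any picture with the properties in Lemma \ref{reduced}. Let $D$ be its dual complex, made of Euclidean squares and half squares. Then $Y$ is the mapping cylinder of a map $\partial Y\to D$, whose image we call the boundary of $D$, and $u$ factors through $D$. We identify the clusters with the components of the preimage of $\Delta$ in $D$. A vertex of $D$ is \emph{regular} if it is not on the boundary and its total angle is $2\pi$. Otherwise it is \emph{singular}. A diagonal edge is \emph{folded} if its dual is a dipole.

\begin{lemma}\label{links}
The number of singular vertices and the sum of their angles are bounded. At a regular vertex, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There is no folded edge, and $u$ is locally a product of two reduced paths. There are at most two diagonal edges, and if there are two then they are opposite.
\item There are exactly two diagonal edges. They are opposite and folded, and they form a reduced path.
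\end{enumerate}
\end{lemma}

\begin{proof}
The link of the vertex of $Q$ has vertices $x_s,y_s,d_s$ for each half-edge $s$ of $\Gamma$. It has edges $x_sy_t$ of length $\pi/2$ for $s\ne t$, and edges $x_sd_s$ and $d_sy_s$ of length $\pi/4$. An interior vertex of $D$ gives a closed path in the link that can backtrack only at the vertices $d_s$.

If the path visits no $d_s$, it has at least four edges. Between consecutive visits to $d_s$ and $d_t$ it has length at least $\pi$, with equality only for $d_sx_sy_td_t$ and $d_sy_sx_td_t$, where $s\ne t$. If $s=t$ the length is at least $2\pi$, with equality only for a path $d_sx_sy_{t'}x_{s'}y_sd_s$ or its reverse. So the total angle, which is a multiple of $\pi/2$, is at least $2\pi$. The cases of equality give (a), except when the path goes from $d_s$ to $d_t$ and returns by the same route, which gives (b).

The number of boundary vertices is bounded, because the boundary values are prescribed. By the combinatorial Gauss--Bonnet formula, the excess angles at interior vertices and the angles at boundary vertices have a bounded sum.
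\end{proof}

A \emph{line} is a maximal path of diagonal edges whose interior vertices are regular. A regular vertex on no diagonal edge counts as a line of length zero. If one edge of a line is folded then all are, and the line is a \emph{fold}. A cluster without singular vertices is a single line. We call a line \emph{closed} if it is a circle of regular vertices and edges.

\begin{lemma}\label{closed}
A closed line has index zero. A minimal picture has no closed fold.
\end{lemma}

\begin{proof}
Near a line, $x$ and $y$ run along the same path of $\Gamma$. If a closed line is not a fold, then $y$ is ahead of $x$ on one side and behind it on the other. So the line is two-sided, its image in $X$ preserves orientation, and we can remove the coincidences by pushing $y$ sideways.

Along a closed fold, $y$ is on the same side of $x$ on both sides of the fold. Pushing $y$ slightly further in that direction removes the coincidences and does not change the picture. The dipoles along the fold can then be canceled by a homotopy that avoids $\Delta$. The only cluster that can split has no coincidences, and the area decreases.
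\end{proof}

A \emph{trapezoid} is a region $0\le s\le m$, $b_0(s)\le t\le b_1(s)$ of the plane, where $b_0$ and $b_1$ are linear of slope $0$ or $\pm1$, mapped to $Q$ by $(s,t)\mapsto(\alpha(s),\beta(t))$ for reduced paths $\alpha$ and $\beta$. One vertical side may be a point.

A \emph{plan} is a decomposition of $D$ into trapezoids by a graph that consists of a subcomplex $\Phi$ and some vertical segments. Here $\Phi$ must be the union of the boundary and some clusters, and must contain all folds. All singular vertices must be vertices of the graph and lie in $\Phi$. Lines not in $\Phi$ are called \emph{free}. Each edge of a plan carries a nonempty reduced word: its $x$-word if it is horizontal, its $y$-word if it is vertical, and their common value if it is diagonal.

\begin{theorem}\label{planthm}
A minimal picture has a plan with a bounded number of cells in which every free line has index zero. At each vertex of this plan not on the boundary, there are two edges whose $y$-words begin with different letters.
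\end{theorem}

\begin{proof}
Let $\Phi$ consist of the boundary, the clusters that contain singular vertices, and the essential clusters. The number of essential clusters is bounded, by comparison with any one picture. By Lemmas \ref{links} and \ref{closed}, $\Phi$ contains a bounded number of lines, none of them closed, and it contains every fold.

From each singular vertex and each end of a line of $\Phi$, draw a segment in every vertical direction until it meets $\Phi$. It does so, since a straight edge path that met nothing else in $\Phi$ would return to its start. The number of segments is bounded.

The complementary pieces are flat, contain no folds, and have angles at most $\pi$. A piece without corners would contain a closed component of $A$ or be bounded by a closed line of $\Phi$. So each piece is a convex polygon. It has only one top side and one bottom side, because a corner between two such sides would contain a vertical direction. Since there are no dipoles inside it, it is a trapezoid.

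For the last assertion, at an interior point of a line use the two edges along the line. At any other interior vertex of the plan, all vertical and diagonal directions are edges. Its path in the link contains an edge $y_tx_s$, which is followed by $x_sy_{t'}$ with $t'\ne t$ or by $x_sd_s$ with $s\ne t$.
\end{proof}

Let $\chi$ be a homomorphism from $\pi$ to a finite group that records both the orientation character of $X$ and the permutation of the sheets of $p$. The words of a plan satisfy the following equations in $\pi$.
\begin{enumerate}[label=(E\arabic*)]
\item The boundary of each trapezoid has trivial $x$-word and trivial $y$-word.
\item For each edge path $\eta$ between base points, $y(\eta)=\phi(x(\eta))$.
\end{enumerate}
In (E2), and below, $\phi$ is applied to an $x$-word by way of its lift to $\Gamma_Y$. If the plan has a bounded number of cells, it suffices to impose (E2) for a bounded number of paths of boundedly many edges.

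\begin{lemma}\label{relabel}
Replace the words of a plan by nonempty reduced words with the same first letters, last letters and values of $\chi$, leaving those on the boundary unchanged. If (E1) and (E2) still hold, the new words define a plan of another picture. Its clusters in $\Phi$ correspond to the old ones and have the same indices up to sign.
\end{lemma}

\begin{proof}
By (E1) and the condition on letters, the top and bottom of each face spell the same reduced $x$-word, and the two routes from its lowest to its highest level spell the same reduced $y$-word. So the face is again a trapezoid. The first coordinate lifts to $\Gamma_Y$ because $\chi$ is unchanged, and (E2) gives admissibility. The links at the vertices of the plan are determined by first and last letters, so they are unchanged. No dipole appears along a vertical edge, and each diagonal edge remains folded or unfolded.

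A neighborhood of a cluster in $\Phi$ is made of discs around vertices of the plan and bands along its edges. The index is that of the section of $(pg)^*TX$ that points from $x$ to $y$. Over a disc this section is determined by the link. Over a band the bundle is the sum of the tangent and normal lines of the path followed by $x$ and $y$. The section is tangent, vanishes along the edge, and has on each side a sign that is determined by the links. The way the normal line joins the two discs is determined by the orientation character of the word. None of these data has changed.
\end{proof}

The same argument shows that the index of a free line that is not closed is determined, up to sign, by the links at its ends and the orientation character of its word.

\section{Tame Words}\label{tame}

In this section a \emph{word} is a reduced edge path in a given finite graph, and bounds may also depend on the graphs, maps and constants in the hypotheses. We will use the theorem of Fine and Wilf \cite{fw}: a word of length at least $\rho+\rho'$ with periods $\rho$ and $\rho'$ has period $\gcd(\rho,\rho')$. In particular, overlapping periodic words have the same least period if the overlap is at least the sum of their periods.

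Fix numbers $K$ and $\ell$. A word is \emph{regular} if its least period $\rho$ is at most $\ell/2K$ and its length is divisible by the largest number $q\le\ell/2K$ of the form $2^j\rho$. A \emph{$(K,\ell)$-parsing} of a word is a factorization into subwords, called \emph{phrases}, such that:
\begin{enumerate}[label=(P\arabic*)]
\item each phrase has length at most $K\ell$, and at least $\ell/K$ unless it is the only one;
\item at most $K$ different words occur as phrases;
\item if consecutive phrases form a word with a period at most $\ell/2K$, then all but at most $K$ of them are regular.
\end{enumerate}
These conditions persist when $K$ is increased. A word is \emph{$K$-tame} if it has a $(K,\ell)$-parsing for every integer $\ell\ge K$. We say that it is \emph{tame} if $K$ is bounded.

\begin{lemma}\label{simple}
Let $A$ be as in Lemma \ref{reduced} and let $\Theta\to\Gamma_Y$ be an immersion of a finite graph. Suppose that the image of a word $w$ in $\Theta$ is the sequence of crossings with $A$ of a simple arc in $Y$. Then $w$ is tame.
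\end{lemma}

\begin{proof}
We first establish two properties of simple arcs.

(i) \emph{There is a bounded $C$ such that $w$ has at most $Cm$ subwords of each length $m$.} In each disc of $Y-A$ the pieces of the arc fall into boundedly many parallel families. So boundedly many of the gaps between adjacent crossing points on $A$ are sides of regions other than rectangles. If two adjacent strands separate within $m$ steps, the gap between them leads to one of these sides within $m$ steps, and at most $m$ gaps lead to a given side. This bounds the number of subwords in $\Gamma_Y$. A lift to $\Theta$ is determined by its initial vertex.

(ii) Let $c$ be cyclically reduced. A \emph{run} of $c$ is a maximal occurrence in $w$ of a subword of $\cdots ccc\cdots$, of length more than $2|c|$, that does not reach an end of $w$. \emph{The lengths of two runs of $c$ differ by at most $3|c|$.} By uniqueness of lifts it suffices to work in $\Gamma_Y$. In the planar universal cover of $Y$, a run gives a lift of the arc that joins the axis of $c$, follows it and leaves it. Distinct lifts are disjoint, and translation by $c^2$ preserves the sides of the axis. A lift that left on the side from which it came would cross its translate by $c^2$. So each lift passes from one side to the other. If two lengths differed by more than $3|c|$, we could translate one run into the interior of the other, and the two lifts would cross.

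Now fix $\ell$, and call a word of length $\ell$ \emph{aperiodic} if it has no period at most $\ell/10$. Its occurrences are then more than $\ell/10$ apart. A subword of length $3\ell$ with aperiodic middle third has at least $\ell/10$ different subwords of length $2\ell$, each containing the middle third. Choose a maximal family of such subwords of $w$ no two of which share a subword of length $2\ell$. By (i) it has at most $20C$ members. Call their middle thirds \emph{markers}. By maximality, every aperiodic subword at distance at least $\ell$ from the ends of $w$ starts within $\ell$ of the start of a marker.

Boundedly many words occur as the neighborhood of radius $20\ell$ of a marker. Indeed, apart from boundedly many occurrences near the ends of $w$, each such neighborhood sits in $\ell$ different positions in subwords of length $42\ell$. For a given marker, each of these subwords arises at most $11$ times. So (i) gives the bound.

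Cut $w$ at the starts of a maximal set of occurrences of markers that are at least $\ell$ from each other and from the ends. Boundedly many factors of length at most $20\ell$ occur. In a longer factor, all subwords of length $\ell$ that start more than $2\ell$ from its ends have a period at most $\ell/10$. So they lie in one periodic stretch, of least period $\rho\le\ell/10$. Except in the first and last factors, this stretch is a run, since it cannot contain a marker. The neighborhoods of the two cuts determine its period, the positions of its ends relative to the cuts, and its length mod $\rho$. By (ii), boundedly many long factors occur.

Finally, write each long factor as $z(c^{2^j})^mz'$, where $|c|=\rho$, $\ell\le2^j\rho<2\ell$, and $z,z'$ have lengths between $3\ell$ and $6\ell$. Take $z$, $z'$ and the copies of $c^{2^j}$ as phrases. Then (P1) and (P2) hold, and (P3) holds because a periodic stretch contains no marker.
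\end{proof}

\begin{lemma}\label{closure}
Inverses and subwords of tame words are tame, and so is the reduced product of two tame words. All powers of a cyclically reduced tame word are tame, with a bound independent of the exponent.
\end{lemma}

\begin{proof}
Reverse, restrict or concatenate the parsings, merging any short phrase with a neighbor. For powers we may assume that the word $c$ is not a proper power. If $|c|\le\ell$, use the phrases $c^{2^j}$ with $\ell\le2^j|c|<2\ell$ and merge the remainder with the last one. If $|c|>\ell$, repeat the parsing of $c$. A stretch with a period at most $\ell/2K$ then meets at most three copies of $c$.
\end{proof}

\begin{lemma}\label{image}
Let $\psi\colon\Theta\to\Gamma$ be a $\pi_1$-injective map of a connected finite graph, taking vertices to $v$, and let $w$ be a tame word in $\Theta$. Then $\psi(w)$ is tame. For all $\ell$ above some bound, a parsing $z_1\cdots z_m$ of $w$ gives a parsing $z_1'\cdots z_m'$ of $\psi(w)$ with
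\[
\psi(z_i)=e_{i-1}^{-1}z_i'e_i,
\]
where the $e_i$ have bounded length and $e_0=e_m=1$.
\end{lemma}

\begin{proof}
The lift of $\psi$ to the universal covers is a quasi-isometric embedding, and the image of a geodesic stays a bounded distance from a geodesic. This is bounded cancellation \cite{cooper}; the constants can be computed by factoring $\psi$ into folds \cite{stallings}. Cut $\psi(w)$ at the points nearest to the images of the cuts of $w$. This gives the formula, and hence (P1) and (P2).

Suppose that a long stretch of $\psi(w)$ follows the axis of an element $c'$ that is not a proper power and has translation length $\rho'$. The group $G=\psi^{-1}\langle c'\rangle$ is cyclic. Fix a vertex $o$ of the axis and, for the points $c'^jo$ of the stretch, choose vertices of the lift of $w$ whose images are a bounded distance from them. Among boundedly many consecutive values of $j$, two of these vertices lie over the same vertex of $\Theta$ and have images in the same position relative to $c'^jo$. They differ by a nontrivial element of $G$, so their distance from the axis of $G$ is at most a bounded multiple of $\rho'$.

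Thus the corresponding stretch of $w$ follows the axis of a generator $c$ of $G$, except for ends of length at most a bounded multiple of $\rho'$. Its least period $\rho$ is the translation length of $c$, which is also at most a bounded multiple of $\rho'$. A phrase inside the stretch whose length is divisible by $2^j\rho$ gives a phrase whose length is divisible by $2^j\rho'$. This proves (P3), with a larger constant.
\end{proof}

\section{Shortening}\label{shortening}

Parsings need not agree on different occurrences of a subword, but they can disagree in only a few ways.

\begin{lemma}\label{offsets}
Suppose that two words with $(K,\ell)$-parsings have a common subword $w$. For each cut of the first parsing in $w$, its \emph{offset} is its distance from the preceding cut of the second parsing. The number of different offsets has a computable bound that depends only on $K$.
\end{lemma}

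\begin{proof}
The \emph{window} of a cut is the word of length $3K\ell$ that follows it. By (P1) and (P2) there are boundedly many windows. Call a cut an \emph{anchor} if its window is not contained in $w$ or has no period at most $\ell/2K$. There are boundedly many anchors of the first kind. For the second kind, the window occurs in one of boundedly many blocks of phrases of the second parsing, starting in the first phrase of the block, and such occurrences are more than $\ell/2K$ apart. So anchors have boundedly many offsets.

From any other cut to the next anchor, the windows overlap in length at least $2K\ell$. Hence they have a common least period $\rho$, which is determined by the phrase that follows the cut. The offsets of the cut and the anchor differ by a signed sum of lengths of phrases of the two parsings. By (P3), all but boundedly many of the terms are divisible by the number $q$ associated with $\rho$. So the offset takes boundedly many values mod $q$. Since it is at most $K\ell$ and $q>\ell/4K$, it takes boundedly many values.
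\end{proof}

A \emph{marking} of a list of reduced words in $\pi$ is a set of positions in the words that includes their ends. A \emph{marked subword} is a subword between two marks. A marking of a second list \emph{imitates} it if:
\begin{itemize}
\item corresponding words have the same number of marks;
\item corresponding marked subwords have the same first letter, last letter and value of $\chi$;
\item each equality $a=b^{\pm1}$ between marked subwords of the first list also holds in the second.
\end{itemize}
If a product of boundedly many marked subwords is trivial in $\pi$, its cancellation divides the factors into boundedly many pieces that cancel in pairs. After marking these pieces, the relation holds in every imitation. We call this \emph{recording} the relation.

For a vertex $\theta$ of $\Gamma_Y$, let $\phi_\theta(w)$ be the image under $\phi$ of the lift of $w$ at $\theta$. A \emph{$K$-system} is a list of at most $K$ words, each with a $(K,\ell)$-parsing for every $\ell\ge K$, in which some pairs $(w,\phi_\theta(w))$ are designated. For each designated pair we require one of two things. Either the parsings are related as in Lemma \ref{image}, with $|e_i|\le K$, or every subpath of the lift of $w$ has an image of length at most $K$.

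\begin{theorem}\label{short}
Given $K$ and $M$, one can compute a number $L$ with the following property. For every $K$-system $(w_i)$ there is a list $(w_i')$ of reduced words such that:
\begin{enumerate}[label=(\alph*)]
\item $|w_i'|\le|w_i|$, with strict inequality if $|w_i|>L$, and $w_i'=w_i$ if $|w_i|\le K$;
\item each designated relation $w_j=\phi_\theta(w_i)$ also holds for the new words;
\item every marking of either list with at most $M$ marks is imitated by a marking of the other.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider a list of at most $K$ words with $(K,\ell)$-parsings and a marking with at most $M$ marks. Form the list of the different phrases. In each phrase, mark every position at which, in some occurrence, there is a given mark, or at which a cut falls under one of the equalities between marked subwords. By Lemma \ref{offsets} this uses at most $M'$ marks, where $M'$ is computable from $K$ and $M$. Each of the equalities is now a concatenation of equalities between marked subwords of phrases.

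The \emph{pattern} of a marking consists of the number of marks in each word, the first and last letters and the values of $\chi$ of the marked subwords, and the equalities among them. For each $\ell$, number the different phrases of the given system. The \emph{type} of the scale $\ell$ consists of:
\begin{enumerate}[label=(\roman*)]
\item the number of phrases, which $w_i$ are single phrases, and the numbers of those phrases;
\item which phrases are regular, and which concatenations of two phrases have a period at most $\ell/2K$;
\item which relations $\phi_\theta(z)=ez'e'$ and $\phi_\theta(z)=e$ hold, for phrases $z,z'$ and words $e,e'$ of length at most $K$;
\item which patterns arise from markings of the list of phrases with at most $M'$ marks.
\end{enumerate}
There is a computable bound on the number of types. So we can compute a bound below which there are scales $\ell>K^2$ and $\ell'>K^2\ell$ of the same type. Let $L$ be $K$ times that bound.

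Parse $w_i$ at scale $\ell'$, and replace each phrase by the phrase of scale $\ell$ with the same number. This defines $w_i'$. By (iv), corresponding phrases have the same first and last letters and the same value of $\chi$, so $w_i'$ is reduced. If $w_i$ is a single phrase, it is unchanged by (i). Otherwise
\[
|w_i'|\le K\ell\cdot K|w_i|/\ell'<|w_i|.
\]
This proves (a). Corresponding phrases lift to $\Gamma_Y$ at the same vertices, because $\chi$ is preserved. Multiplying the relations (iii) along a word therefore gives (b).

The replacement is a $(K,\ell)$-parsing of $w_i'$. Here (P3) follows from (ii), since a block of two or more phrases has a period at most $\ell/2K$ exactly when each adjacent pair does. So the first paragraph of the proof applies to both lists. Given a marking of either one, use (iv) to mark the phrases of the other scale with the same pattern. Put each of the given marks at the corresponding position in the corresponding occurrence of a phrase. The equalities between marked subwords of phrases persist, hence so do their concatenations. This proves (c).
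\end{proof}

\section{Free Lines}\label{lines}

When the words of a plan are changed, an essential cluster could appear among the free lines. We will show that each free line is detected by boundedly many marks. The obstacle is that a line may cross the trapezoids arbitrarily many times.

Fix a plan with a bounded number of cells, whose picture need not be minimal. Let the integer $\lambda\ge1$ be a Lipschitz constant for $\phi$. Lift $g$, $h$ and $\phi$ to the universal covers, compatibly with the homotopy $h\simeq\phi g$. The distance from $\tilde\phi\tilde g$ to $\tilde h$ descends to a function $\mu$ on $D$. Along a segment of slope $\pm1$, it changes by at most $1+\lambda$ times the width of the segment. On a vertical edge of the plan, it is a constant plus the distance from one point. Divide each vertical edge at that point into \emph{gates}, so that $\mu$ is an arc length coordinate on each gate.

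Consider straight segments of slope $\pm1$ in $D-\Phi$, whether or not they map to $\Delta$. The \emph{kind} of a crossing of such a segment with a gate records the gate, the side entered, and whether the segment rises or falls. The sequence of kinds is the \emph{itinerary} of the segment.

By convexity of the trapezoids, the segments from gate to gate with a given itinerary $Z$ start at the points of an interval $I_Z$. They sweep out an immersed parallelogram on which $u$ is a product of two reduced paths. Let $\alpha_Z$ be their common $x$-word. A segment that lies on a line also has $y$-word $\alpha_Z$. Hence:
\begin{enumerate}[label=(L\arabic*)]
\item If two of these segments lie on lines and start a distance $\delta>0$ apart, then $\alpha_Z$ has period $\delta$.
\end{enumerate}

An itinerary is a \emph{loop} if it begins and ends with the same kind. In that case $\alpha_Z$ is cyclically reduced and preserves orientation, and the segment that starts at $t$ ends at $t+s_Z$ for a constant $s_Z$. The function $\mu$ shows that
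\[
|s_Z|\le(1+\lambda)|\alpha_Z|.
\]
\begin{enumerate}[label=(L\arabic*),start=2]
\item If a free line that is not closed follows a loop $Z$ with at most $m$ crossings, then $s_Z\ne0$. Moreover, if $\alpha_Z=c^a$, then $a\le(2m+2)\deg p$.
\end{enumerate}
To prove the inequality, close up the segment along the gate. This gives a curve in $Y$ with at most $m$ self-crossings. If it is a $j$th power, it lifts to a curve that winds $j$ times around an annulus or M\"obius band. Smoothing crossings divides the lift into at most $m+1$ simple closed curves, each winding at most twice. So $j\le2m+2$, and the inequality follows from Lemma \ref{homeo}. It depends only on the homotopy class of the curve, so it remains true after the words are changed as in Lemma \ref{relabel}.

\begin{lemma}\label{itinerary}
The itinerary of a free line that is not closed is a concatenation of boundedly many single crossings and powers of loops of bounded length.
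\end{lemma}

\begin{proof}
We first bound the number of crossings in a stretch that follows no loop twice in succession. Argue by induction on the number of kinds in the stretch, and let $m$ be a bound for stretches with fewer kinds. Among the trapezoids crossed by the stretch choose a widest one, of width $\omega$, and a kind $\tau$ that enters it. Then $\tau$ recurs after at most $m+1$ crossings. So the loops $Z$ between its occurrences belong to a bounded set, and
\[
|s_Z|\le(1+\lambda)(m+1)\omega.
\]
Since successive loops differ, each loop $Z$ but the last starts within $|s_Z|$ of an end of $I_Z$.

Let $\varepsilon>0$. If the number of loops exceeds a bound depending on $m$ and $\varepsilon$, then two of them, other than the last, are equal and start at distinct points less than $\varepsilon\omega$ apart. Continue both segments across the widest trapezoid, whose $x$-word $\alpha$ is a prefix of $\alpha_Z$ of length $\omega$. As in (L1), the word $\alpha_Z\alpha$ has a period less than $\varepsilon\omega$. It also has period $|\alpha_Z|$. So $\alpha_Z$ is a power with exponent greater than $1/\varepsilon$, which contradicts (L2) for small $\varepsilon$. This completes the induction.

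It remains to bound, for each loop $Z$ of bounded length, the number of maximal stretches of the form $Z^j$ with $j\ge2$. Suppose that one of them starts at $t$. If $t-s_Z\in I_Z$, then the line has an end within the preceding turn, which can happen only once. Otherwise $t$ is within $|s_Z|$ of an end of $I_Z$. Write $\alpha_Z=c^a$ with $c$ not a proper power. By (L1) applied to $Z^2$, two such starting points are at least $|c|$ apart. Since $|s_Z|\le(1+\lambda)a|c|$, their number is bounded by (L2).
\end{proof}

\begin{proposition}\label{transfer}
There is a bounded number $M_0$ with the following property. Let two plans with a bounded number of cells be related as in Lemma \ref{relabel}. Suppose that every marking of the words of the first with at most $M_0$ marks is imitated in the second. If the first has an essential free line, then so does the second.
\end{proposition}

\begin{proof}
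Let $\sigma$ be an essential free line of the first plan. It is not closed, by Lemma \ref{closed}.

To mark a vertex of $D$ in a trapezoid, we mark its horizontal and vertical projections to the boundary of the trapezoid, and record the relations which say that opposite projections have the same coordinate. An imitation preserves these relations and the order of the marks. So it determines a vertex with the same link in the corresponding trapezoid, again in its interior or on the corresponding vertical edge. If two marked vertices in a trapezoid are joined by a segment of $\sigma$, we record that the $x$-word and the $y$-word between them are equal. The corresponding vertices of the second plan are then joined by a segment of a free line.

Mark the ends of $\sigma$ and all its crossings, except those in the middle of the high powers in Lemma \ref{itinerary}. We must show that such a power $Z^m$ can be bridged with boundedly many marks.

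Let $t_0,\dots,t_m$ be its successive crossings of the initial gate, and read words on that gate in the direction in which $\sigma$ moves vertically. Write $\alpha_Z=c^a$ with $c$ not a proper power. By (L1) applied to $Z^{m-1}$, we have $|s_Z|=b|c|$ for a bounded integer $b$. For $j\le m-\lambda-2$, the segments from $t_j$ and $t_{j+1}$ both follow $Z^{\lambda+1}$. So the word on the gate between these points is a prefix of $\alpha_Z^{\lambda+1}$, namely $c^b$.

Let $e$ be the factorial of the bound in (L2), and let $k$ be the largest multiple of $e$ that is at most $m-\lambda-1$. Mark all crossings from $t_0$ to $t_a$ and from $t_{k-a}$ to $t_m$. Record the following facts:
\begin{itemize}
\item $\alpha_Z=c^a$;
\item the word on the gate between $t_0$ and $t_1$ is $c^b$;
\item the word on the gate between $t_0$ and $t_k$ is $w^{be}$, where $wc=cw$.
\end{itemize}
In all we have used boundedly many marks.

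Denote the corresponding objects of the second plan by primes. There $Z$ is understood as a sequence of crossings of vertical edges. The words $w'$ and $c'$ are powers of a common word, and the exponent of $c'$ divides $e$ by (L2). Hence the word between $t_0'$ and $t_k'$ is a power of $c'^b$, while each turn along $Z$ moves a distance $b|c'|$. Both points lie in $I_Z'$. So the straight segment from $t_0'$ follows $Z$ repeatedly until it reaches $t_k'$.

An unmarked turn starts at distance at least $ab|c'|\ge|\alpha_Z'|$ from both points. Its $y$-word can therefore be read on the vertical edge between them, and it is $c'^a=\alpha_Z'$. So this turn also lies on a line.

We obtain a free line of the second plan with the same links at its ends as $\sigma$. Its word has the same orientation character, because $\chi$ is preserved and loops preserve orientation. By the remark after Lemma \ref{relabel}, it is essential.
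\end{proof}

\section{Computation of the minimum number}\label{algorithm}

Hypothesis \eqref{star} is used only in the next lemma.

\begin{lemma}\label{system}
Assume \eqref{star}, and take the plan of Theorem \ref{planthm}. The words on its edges, together with the images under $\phi$ of their $x$-words, form a $K$-system with $K$ bounded, in which each $x$-word and its image are a designated pair.
\end{lemma}

\begin{proof}
Horizontal edges lie on the boundary and have length one. Let $\epsilon$ be any other edge. By the last assertion of Theorem \ref{planthm}, we can extend $\epsilon$ in both directions to an edge path with reduced $y$-word, until it reaches the boundary or repeats a directed edge. In the second case, continue periodically.

Let $T$ be the universal cover of $\Gamma$. We have shown that $\tilde h$ takes a lift of $\epsilon$ into a geodesic of $T$, each end of which has one of two forms. It is either the image of a boundary vertex, or an end of the axis of an element of $\phi(S)$ that comes from a closed edge path. These vertices and closed paths lie within boundedly many edges of the lift of $\epsilon$.

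The subtree $T'=\tilde\phi(T)$ is invariant under $\phi(S)$ and contains the image of the boundary. So it contains this geodesic. Thus the $y$-word of $\epsilon$ lifts to the finite graph $\Gamma'=T'/\phi(S)$, which is immersed in $\Gamma$.

If $\epsilon$ is diagonal, its word therefore lifts to the fiber product $\Theta$ of $\Gamma_Y$ and $\Gamma'$ over $\Gamma$. The graph $\Theta$ is immersed in $\Gamma_Y$. The fundamental groups of its components are conjugate in $S$ to groups of the form $S\cap\gamma\phi(S)\gamma^{-1}$. The edge $\epsilon$ is represented by a simple arc in $Y$, so the lifted word is tame by Lemma \ref{simple}.

Apply Lemma \ref{image} to the immersion of the component of $\Theta$ in $\Gamma$. It shows that the word of $\epsilon$ is tame, with the same cuts. By \eqref{star}, $\phi$ is injective or trivial on the fundamental group of the component. In the first case Lemma \ref{image} gives the required parsings of the image. In the second case every path in the component has an image of bounded length.

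Finally, let $\epsilon$ be vertical. By Lemma \ref{closure} and (E2), every path of boundedly many edges between base points has a tame $y$-word. Let $o\in T$ be the image of a lifted base point within boundedly many edges of the lift of $\epsilon$. Consider the geodesic from $o$ to one of the two ends described above. If the end is the image of a boundary vertex, its word is a tame word times a word of bounded length. Otherwise its word is $zccc\cdots$, where $zcz^{-1}$ is a tame word and $c$ is cyclically reduced. The image of $\epsilon$ lies in the union of these two geodesics, so its word is tame by Lemma \ref{closure}.
\end{proof}

\begin{theorem}\label{main}
There is an algorithm that computes $MC(p,h_0)$, given a compact connected surface $X$ with nonempty boundary and negative Euler characteristic, a connected finite covering $p\colon Y\to X$, and a homotopy class of maps $h_0\colon Y\to X$ that satisfies \eqref{star}.
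\end{theorem}

\begin{proof}
Take a minimal picture, the plan of Theorem \ref{planthm}, and the $K$-system of Lemma \ref{system}. Choose a bounded $M\ge M_0+2K$ so large that (E1) and (E2) can be recorded with $M$ marks. For this purpose, (E2) is a relation among the edge words and their designated images. Let $L$ be given by Theorem \ref{short}.

Suppose that some edge word is longer than $L$, and replace the words by those of Theorem \ref{short}. The boundary words are unchanged. Parts (b) and (c) of that theorem show that the hypotheses of Lemma \ref{relabel} hold, so we obtain a new plan, with the same number of essential clusters in $\Phi$.

The new plan has no essential free line, since otherwise Proposition \ref{transfer} would give one in the old plan. The area of a trapezoid is its width times the mean length of its vertical sides. No edge has become longer, and at least one side of a trapezoid has become shorter. So the area has decreased, contrary to minimality.

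Hence all edge words have length at most $L$, and the area of a minimal picture is bounded. Up to homeomorphisms of $Y$ that fix the boundary, there are finitely many labeled graphs with the prescribed boundary, with discs as regions, and with area within this bound. We list them, test admissibility by reducing words in $\pi$, and compute the index of each cluster from the piecewise linear map. By Proposition \ref{count}, the least number of essential clusters that we find is $MC(p,h_0)$.
\end{proof}

\begin{corollary}\label{single}
There is an algorithm that computes $MF(f)$ for every map $f\colon X\to X$ whose induced endomorphism $\phi$ is injective or trivial on $\phi(\pi)$. In particular it applies to all $\pi_1$-injective maps, and to all maps when $X$ has Euler characteristic $-1$. For these maps it is decidable whether $f$ is homotopic to a map without fixed points, and whether $MF(f)=N(f)$.
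\end{corollary}

\begin{proof}
Take $p$ to be the identity in Theorem \ref{main}. If $\pi$ has rank two and $\phi$ is not injective, then $\phi(\pi)$ is cyclic, and a homomorphism from a cyclic subgroup of $\pi$ to $\pi$ is injective or trivial. For the last assertion, $N(f)$ is computed by collecting twisted conjugate terms in the Reidemeister trace \cite{fh}, and twisted conjugacy is decidable for endomorphisms of free groups \cite[Section 2]{logan}.
\end{proof}

A $\pi_1$-injective self-map of a closed surface of negative Euler characteristic is homotopic to a homeomorphism, and then $MF(f)=N(f)$ by Jiang and Guo \cite{jg}. So Corollary \ref{single} treats the remaining case of the minimization problem for $\pi_1$-injective maps of compact surfaces of negative Euler characteristic.

\section{$n$-valued maps}

Let $f$ be an $n$-valued map of $X$, with basic lifting $(\bar f_1^*,\dots,\bar f_n^*)$ in the sense of \cite{bdds}. Section 4 of that paper associates with each $i$ a subgroup $S_i$ of finite index in $\pi$ and a homomorphism $\phi_i\colon S_i\to\pi$ such that
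\[
\bar f_i^*\gamma=\phi_i(\gamma)\bar f_i^*\qquad\text{for all }\gamma\in S_i.
\]
Let $p_i\colon Y_i\to X$ be the covering that corresponds to $S_i$. The lift-factor $\bar f_i^*$ descends to a map $h_i\colon Y_i\to X$. Choose representatives $i_1,\dots,i_k$ of the $\sigma$-classes, that is, of the orbits of $\pi$ on $\{1,\dots,n\}$, and define
\[
m(f)=MC(p_{i_1},h_{i_1})+\dots+MC(p_{i_k},h_{i_k}).
\]

\begin{theorem}
The number $m(f)$ is invariant under $n$-valued homotopy, it is at least $N(f)$, and every $n$-valued map homotopic to $f$ has at least $m(f)$ fixed points. It is computable whenever each $\phi_i$ satisfies \eqref{star}, and in particular whenever each $\phi_i$ is injective.
\end{theorem}

\begin{proof}
The pairs $(p_{i_j},h_{i_j})$ map the disjoint union of the $Y_{i_j}$ homeomorphically onto the graph of $f$. So their coincidences correspond to the fixed points of $f$. The coincidence classes are the projections of the fixed point sets of the lift-factors $\gamma\bar f_{i_j}^*$. Hence they correspond to the fixed point classes of $f$, with the same indices, which gives $N(f)\le m(f)$. An $n$-valued homotopy of $f$ induces homotopies of the maps $h_{i_j}$, which gives the invariance and the lower bound. Computability follows from Theorem \ref{main}.
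\end{proof}

When $n=1$ we have $m(f)=MF(f)$. When $n>1$, the homotopies of the maps $h_i$ may allow two values of $f$ to collide, and we assert only the inequality.

\end{document}
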